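\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\proj}{proj}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\DK}{\operatorname{DK}}
\newcommand{\SBim}{\operatorname{SBim}}
\newcommand{\Chb}{\operatorname{Ch}^b}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
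\newcommand{\id}{\mathrm{id}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\iso}{\stackrel{\sim}{\to}}

\begin{document}

\title[The $K$-theoretic Erweiterungssatz]{A Short Proof of the $K$-theoretic Erweiterungssatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Eberhardt's theorem that the morphisms between
$K$-theory Soergel bimodules are the equivariant $K$-theoretic correspondences
between Bott--Samelson varieties. We pave the product of two Bott--Samelson
varieties according to relative position in the flag variety. In the resulting
basis, the commutator with one line bundle is a triangular matrix, and the
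theorem is the computation of its kernel.

The same computation identifies Bruhat-stratified equivariant $K$-motives with
complexes of $K$-theory Soergel bimodules, without the use of weight structures.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $G$ be a connected split reductive group over a field $k$, and fix a split
maximal torus and a Borel subgroup $T\subset B\subset G$. We write $W$ for the
Weyl group, $X(T)$ for the group of characters and $X=G/B$ for the flag variety.
Coefficients are taken in an arbitrary commutative ring $\Lambda$, and
$R=K_0^T(\pt)=\Lambda[X(T)]$.

\subsection{$K$-theory Soergel bimodules}
A sequence $\bx=(s_1,\dots,s_n)$ of simple reflections determines a
\emph{Bott--Samelson variety} $\BS(\bx)\to X$. Two copies of $R$ act on
$K_0^T(\BS(\bx))$, one through the point and one through the homogeneous line
bundles on $X$. If the derived group of $G$ is simply connected, as is assumed in
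\cite{Ebe}, this bimodule is $R\otimes_{R^{s_1}}\dots\otimes_{R^{s_n}}R$. The
summands of finite direct sums of the bimodules $K_0^T(\BS(\bx))$ form the category
$\SBim_R$ of \emph{$K$-theory Soergel bimodules}. Eberhardt \cite{Ebe} proves two
main theorems about this category. We reprove both.

\subsection{Correspondences and Erweiterungssatz}
The first is a version of Soergel's Erweiterungssatz \cite{Soe} for $K$-theory.
We write $G_0^T$ for the Grothendieck group of equivariant coherent sheaves.
\begin{theorem*}[Theorem \ref{thm:main}]
For all $k$ and $\Lambda$ and all sequences $\bx,\by$, the action by convolution
is an isomorphism
$$\act: G_0^T(\BS(\bx)\times_X\BS(\by))\iso
\Hom_{R\otimes R}(K_0^T(\BS(\bx)),K_0^T(\BS(\by))).$$
\end{theorem*}
The proof goes as follows. Put $Y=\BS(\bx)$ and $Z=\BS(\by)$. The $R$-linear maps
$K_0^T(Y)\to K_0^T(Z)$ are the classes on the ordinary product $Y\times Z$. Taking
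the commutator with a line bundle $\cL$ on $X$ corresponds to multiplying by
$$D=[\cL]\boxtimes 1-1\boxtimes[\cL]\in K_0^T(Y\times Z).$$
We pave $Y\times Z$ by cells on which the two maps to $X$ have constant relative
position. Then $Y\times_XZ$ is a union of cells, and $D$ is triangular in the basis
of cell closures. If $\cL$ has regular weight, the diagonal entries are zero for
the cells in $Y\times_XZ$ and are not zero divisors for the other cells. So the
kernel of $D$ is $G_0^T(Y\times_XZ)$.

This argument needs no hypothesis on the derived group. It also produces a basis
of the space of morphisms, see Corollary \ref{cor:basis}.

\subsection{$K$-motives on flag varieties}
The second theorem concerns the category $\DK^T_{(B)}(X)$ of equivariant
$K$-motives that are constant along the Bruhat cells. As in \cite{Ebe}, the base
field and the coefficients are now restricted.
\begin{theorem*}[Theorem \ref{thm:motives}]
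If $k=\F_q$ or $\overline{\F}_q$ and $\Lambda=\Q$, then the stable
$\infty$-categories $\DK^T_{(B)}(X)$ and $\Chb(\SBim_R)$ are equivalent.
\end{theorem*}
Our paving also shows that there are no morphisms of nonzero degree between the
$K$-motives of Bott--Samelson varieties. The theorem then follows by Morita theory.

\subsection{Relation to earlier work}
The proof of the first theorem in \cite[Section 4]{Ebe}, which follows
\cite[Proposition III.6.11]{SVW}, has two steps. First, the letters of $\bx$ are
moved over to $\by$ one at a time. This uses the Frobenius extensions
$R^s\subset R$, a K\"unneth theorem for parabolic subgroups, changes of the acting
group, and a check that the algebraic and geometric adjunctions agree. Second, the
case $\bx=\emptyset$ is settled by a filtration with twisted bimodules $R_w$ as
subquotients, using known pavings of the fibers of $\BS(\by)\to X$.

Our triangular matrix is a descendant of that second step. What we add is the
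observation that it can be applied directly to $Y\times Z$, provided that positions
in $Z$ are measured from the \emph{moving} point of $Y$. The first step then
disappears. The paving is constructed from scratch in a few lines, and a rank count
replaces the cellular fibration lemma \cite[Lemma 5.5.1]{CG} and with it all higher
$K$-groups. For the second theorem, we do not need the glued weight structure,
pointwise purity or the weight complex functor of \cite[Section 3]{Ebe}. Nor do we
need to compare composition of $K$-motives with convolution of coherent sheaves.

Several ingredients are classical. Splitting a projective line into a point and an
affine line by relative position is the usual way to pave Bott--Samelson fibers,
see \cite{Gau,Har,dCHL}. Obtaining duality from a decomposition of the diagonal is
as in \cite[Theorem 5.6.1]{CG}, and Lemma \ref{lem:corr} is a standard use of base
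change, compare \cite[Section 8.6]{CG}.

A different proof of the cohomological Erweiterungssatz, by filtering along the
Bruhat cells, is due to Ginzburg \cite{Gin}, see also \cite{AR}. Eberhardt--Eteve
\cite{EE} extend the results of \cite{Ebe} to Kac--Moody groups and to reduced
$K$-motives with integral coefficients. Along the way they show that the Hecke
category is rigid and that taking $K$-theory is a monoidal functor. We neither use
nor reprove these extensions.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes notation and lists what we use from equivariant
$K$-theory. Section \ref{sec:erweiterungssatz} proves the first theorem and
Section \ref{sec:motives} the second. Motives appear only in
Section \ref{sec:motives}. No result of \cite{Ebe} or \cite{EE} is used.

\section{Preliminaries on equivariant $K$-theory and pavings}\label{sec:prelim}
This section collects standard material. Both $k$ and $\Lambda$ are arbitrary.

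\subsection{Equivariant $K$-theory}
By a \emph{$T$-variety} we mean a $T$-stable subscheme, possibly not reduced, of the
projective space of a representation of $T$. All maps, subschemes and bundles are
$T$-equivariant. The structure map is denoted by $\pi_V:V\to\pt=\Spec(k)$. An
\emph{affine bundle} is a torsor under a vector bundle.

Let $K_0^T(V)$ and $G_0^T(V)$ be the Grothendieck groups of vector bundles and of
coherent sheaves on $V$, tensored with $\Lambda$. The second is a module over the
first, and the two agree if $V$ is smooth. Apart from flat base change and the
projection formula, we need the following facts, see
\cite[Theorems 2.7, 4.1 and 3.1]{Tho}.
\begin{enumerate}
\item[(K1)] (Localisation) If $V'\subset V$ is closed, then
$$G_0^T(V')\to G_0^T(V)\to G_0^T(V\setminus V')\to 0$$
is exact.
\item[(K2)] (Homotopy invariance) Pullback along an affine bundle is an isomorphism
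on $G_0^T$.
\item[(K3)] (Projective bundles) If $\cE$ is a vector bundle of rank two on a smooth
$V$, then $1,[\cO(1)]$ is a basis of $K_0^T(\PP(\cE))$ over $K_0^T(V)$.
\end{enumerate}
We will also use that a surjection between free $R$-modules of the same finite rank
is bijective.

\subsection{Pavings}
\begin{definition}
A \emph{cell} is a $T$-variety which is an iterated affine bundle over $\pt$. A
\emph{paving} of $V$ is a partition into locally closed cells $C_1,\dots,C_N$ such
that $V_i=C_1\cup\dots\cup C_i$ is closed for every $i$.
\end{definition}
Suppose that a closed subscheme $F\subset V$ is, as a set, a union of cells. Then
$F$ and $V\setminus F$ inherit pavings, and we get another paving of $V$ by listing
the cells in $F$ first.

Since $T$ is linearly reductive, an affine action of $T$ on an affine space fixes a
$k$-point. By induction, each cell $C_i$ contains a fixed $k$-point $o_i$.
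\begin{lemma}\label{lem:span}
The classes $b_i=[\cO_{\overline{C}_i}]$ span $G_0^T(V)$ over $R$. Every
$\xi\in K_0^T(V)$ satisfies
$$\xi b_i\in \xi|_{o_i}\,b_i+\sum_{j<i}Rb_j,
\quad\text{where }\xi|_{o_i}\in K_0^T(o_i)=R.$$
\end{lemma}
\begin{proof}
By (K2) we have $G_0^T(C_i)=K_0^T(C_i)=R$, and $\xi$ acts on this group by
$\xi|_{o_i}$. By (K1) there is an exact sequence
$G_0^T(V_{i-1})\to G_0^T(V_i)\to R\to 0$ in which $b_i$ maps to $1$. Both claims
follow by induction on $i$.
\end{proof}

\subsection{Flag varieties and Bott--Samelson varieties}\label{sec:bs}
The Bruhat cells are $X_w=BwB/B$, and the $T$-fixed $k$-points of $X$ are the
points $wB$ for $w\in W$. The $G$-orbits on $X\times X$ are $O_w=G\cdot(eB,wB)$,
with $O_e$ the diagonal. A pair in $O_w$ has \emph{relative position} $w$.

For $\lambda\in X(T)$, let $\cL_\lambda=G\times_Bk_\lambda$. Its fiber at $wB$ has
class $e^{w\lambda}\in R$. If $V$ maps to $X$, then $K_0^T(V)$ is a
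$K_0^T(X)$-module. We make it an $R$-bimodule by letting $e^\lambda$ act on the right
as $[\cL_\lambda]$.

Let $s$ be a simple reflection and $P_s=B\cup BsB$. Given a map $c:V\to X$, put
$$V[s]=V\times_{G/P_s}X,$$
and denote the projection to the second factor by $c':V[s]\to X$. The projection
$V[s]\to V$ is the projectivisation of a vector bundle of rank two. Indeed, it is
the pullback along $c$ of $X\times_{G/P_s}X=G\times_BP_s/B\to X$, and the sections
of $\cO(eB)$ identify $P_s/B\cong\PP^1$ with the projective space of a
representation of $B$.

Starting from the point $eB:\pt\to X$, we obtain the \emph{Bott--Samelson variety}
$$p_\bx:\BS(\bx)=\pt[s_1]\cdots[s_n]\to X.$$
It is smooth and projective, and $p_\bx$ is $B$-equivariant. It is identified with
$P_{s_1}\times_B\dots\times_BP_{s_n}/B$ via
$[g_1,\dots,g_n]\mapsto(g_1B,\,g_1g_2B,\,\dots,\,g_1\cdots g_nB)$.

Let $V$ be smooth. Applying (K3) to the towers $\BS(\bx)\to\pt$ and
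$\BS(\bx)\times V\to V$, we see that $K_0^T(\BS(\bx))$ is free of rank $2^n$ over $R$
and that
\begin{equation}\label{eq:kuenneth}
\boxtimes:K_0^T(\BS(\bx))\otimes_RK_0^T(V)\iso K_0^T(\BS(\bx)\times V).
\end{equation}

\begin{remark}
The tensor product formula of the introduction plays no role in the proofs, but we
recall why it holds. If the derived group is simply connected, there is a character
$\varpi$ with $\langle\varpi,\alpha_s^\vee\rangle=1$. Then
$R^s=\Lambda[X(T)^s][e^\varpi+e^{s\varpi}]$ and $R=R^s\oplus R^se^\varpi$. These
generators of $R^s$ are characters of representations of $P_s$, so their images in
$K_0^T(X)$ are pulled back from $G/P_s$. Hence, for smooth $V$, there is a map
$K_0^T(V)\otimes_{R^s}R\to K_0^T(V[s])$. It is bijective by (K3), because
$\cL_\varpi$ has degree $\pm1$ on the fibers of $V[s]\to V$.
\end{remark}

\section{Morphisms of $K$-theory Soergel bimodules via a paving}
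\label{sec:erweiterungssatz}
We now prove the first theorem, still for arbitrary $k$ and $\Lambda$. Fix
$\bx=(s_1,\dots,s_n)$ and $\by=(t_1,\dots,t_m)$, and abbreviate
$$p:Y=\BS(\bx)\to X,\qquad q:Z=\BS(\by)\to X,\qquad
\iota:F=Y\times_XZ\hookrightarrow Y\times Z.$$

\subsection{Paving by relative position}
Given two maps $a,c:V\to X$, we call a paving of $V$ \emph{adapted to $(a,c)$} if
$(a,c)$ sends each cell into a single orbit $O_w$. This condition is symmetric in $a$
and $c$.
\begin{lemma}\label{lem:step}
Suppose that $V$ has a paving with $N$ cells which is adapted to $(a,c)$. Form $V[s]$
using $c$, and denote the composite $V[s]\to V\to X$ with $a$ again by $a$. Then
$V[s]$ has a paving with $2N$ cells which is adapted to $(a,c')$.
\end{lemma}
\begin{proof}
Consider first the $G$-equivariant $\PP^1$-bundle $O_w[s]\to O_w$, formed using the
second coordinate. Let $u$ be the shorter of $w$ and $ws$. The fiber over $(eB,wB)$ is
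$$wP_s/B=\{uB\}\sqcup uBsB/B,\quad\text{and}\quad uBsB/B\subset X_{us}.$$
So one point of this fiber has position $u$ relative to $eB$, and all others have
position $us$. That point is therefore fixed by the smooth stabiliser
$B\cap wBw^{-1}$ of $(eB,wB)$ and extends to a $G$-equivariant section over $O_w$. The
complement of the section is an affine line bundle over $O_w$.

Now let $C\subset V$ be a cell mapping to $O_w$. By base change, $C[s]$ is the union
of a closed cell isomorphic to $C$ and an open cell which is an affine line bundle over
$C$. The map $(a,c')$ sends them to $O_u$ and $O_{us}$, respectively. Replace each
cell $C$ by these two, in this order.
\end{proof}

\begin{proposition}\label{prop:paving}
\leavevmode
\begin{enumerate}
\item For each $w\in W$, the variety $Y$ has a paving with $2^n$ cells in which
$p^{-1}(wB)$ is a union of cells.
\item The product $Y\times Z$ has a paving with $2^{n+m}$ cells in which $F$ is a
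union of cells.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:step} $n$ times, starting with $V=\pt$, $a=wB$ and $c=eB$. This
gives a paving of $Y$ adapted to $(wB,p)$, which proves (1).

For $w=e$, this paving is also adapted to $(p,eB)$. Apply the lemma $m$ more times,
now starting with $V=Y$, $a=p$ and the constant map $c=eB$. This gives a paving of
$Y[t_1]\cdots[t_m]=Y\times Z$ adapted to $(p\circ\pr_Y,q\circ\pr_Z)$. As $F$ is the
preimage of $O_e$, it is a union of cells.
\end{proof}

\begin{example}
Let $G=\operatorname{SL}_2$ and $\bx=\by=(s)$, so that $Y=Z=\PP^1$ and $F$ is the
diagonal. The four cells are cut out by the conditions $y=eB$ or $y\neq eB$, and
$z=y$ or $z\neq y$. In particular, the paving is not the product of the Bruhat
pavings.
\end{example}

For $\xi\in K_0^T(X)$ put
$$D_\xi=p^*\xi\boxtimes1-1\boxtimes q^*\xi\in K_0^T(Y\times Z).$$
Note that $\iota^*D_\xi=0$. Fix $\lambda\in X(T)$ with trivial stabiliser in $W$, for
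instance the sum of the positive roots, and let $D=D_{[\cL_\lambda]}$. We write
$\ker D$ for the annihilator of $D$ in $K_0^T(Y\times Z)$.

\begin{proposition}\label{prop:kernel}
The map $\iota_*:G_0^T(F)\to K_0^T(Y\times Z)$ is injective and its image is $\ker D$.
\end{proposition}
\begin{proof}
Take the paving $C_1,\dots,C_N$ of Proposition \ref{prop:paving}(2), ordered so that
$F=C_1\cup\dots\cup C_r$. By Lemma \ref{lem:span}, the classes $b_1,\dots,b_N$ span
$K_0^T(Y\times Z)$. This module is free of rank $N=2^{n+m}$ by \eqref{eq:kuenneth}, so
they form a basis. By the same lemma, $b_1,\dots,b_r$ span $G_0^T(F)$. Hence $\iota_*$
is injective with image $Rb_1\oplus\dots\oplus Rb_r$. Since $\iota^*D=0$, the image
lies in $\ker D$.

Conversely, let $\gamma=\gamma_1b_1+\dots+\gamma_jb_j$ with $\gamma_j\neq0$ and $j>r$.
The fixed point $o_j\in C_j$ lies over a pair $(vB,v'B)$, and $v\neq v'$ because
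$o_j\notin F$. By Lemma \ref{lem:span}, the coefficient of $b_j$ in $D\gamma$ is
$$(e^{v\lambda}-e^{v'\lambda})\,\gamma_j.$$
We have $v\lambda\neq v'\lambda$. Comparing leading terms for a total order on the
group $X(T)$ shows that $e^{v\lambda}-e^{v'\lambda}$ is not a zero divisor in
$\Lambda[X(T)]$. So $D\gamma\neq0$.
\end{proof}

\subsection{Linear maps via correspondences}
Classes on the product act by
$$\Phi:K_0^T(Y\times Z)\to\Hom_R(K_0^T(Y),K_0^T(Z)),\quad
\Phi(\gamma)(\alpha)=\pr_{Z,*}(\pr_Y^*\alpha\cdot\gamma).$$
\begin{lemma}\label{lem:duality}
The map $\Phi$ is bijective.
\end{lemma}
\begin{proof}
Base change and the projection formula give
$\Phi(\mu\boxtimes\nu)(\alpha)=\pi_{Y,*}(\alpha\mu)\,\nu$. By \eqref{eq:kuenneth}, the
class of the diagonal in $Y\times Y$ can be written as $\sum_i\mu_i\boxtimes\nu_i$. It
acts as the identity, so $\alpha=\sum_i\pi_{Y,*}(\alpha\mu_i)\,\nu_i$ for all
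$\alpha\in K_0^T(Y)$. Every $R$-linear map $h:K_0^T(Y)\to K_0^T(Z)$ is therefore equal
to $\Phi(\sum_i\mu_i\boxtimes h(\nu_i))$. So $\Phi$ is a surjection between free
modules of rank $2^{n+m}$.
\end{proof}

\subsection{The Erweiterungssatz}
Let $f:F\to Y$ and $g:F\to Z$ be the projections. The action of $\beta\in G_0^T(F)$ on
$\alpha\in K_0^T(Y)$ by \emph{convolution} is
$$\act(\beta)(\alpha)=g_*(f^*\alpha\cdot\beta).$$
In \cite{Ebe} this is written as $g_*\delta^*(\alpha\boxtimes\beta)$, with
$\delta=(f,\id):F\to Y\times F$. The two agree since
$\delta^*(\alpha\boxtimes\beta)=f^*\alpha\cdot\beta$. The projection formula gives
\begin{equation}\label{eq:formulas}
\act(\beta)=\Phi(\iota_*\beta)\quad\text{and}\quad
\Phi(D_\xi\gamma)=\Phi(\gamma)\circ\xi-\xi\circ\Phi(\gamma),
\end{equation}
where $\xi\in K_0^T(X)$ also denotes multiplication by $\xi$.

\begin{theorem}\label{thm:main}
Convolution is an isomorphism
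$$\act:G_0^T(F)\iso\Hom_{K_0^T(X)}(K_0^T(Y),K_0^T(Z))
=\Hom_{R\otimes R}(K_0^T(Y),K_0^T(Z)).$$
\end{theorem}
\begin{proof}
By Proposition \ref{prop:kernel} and Lemma \ref{lem:duality}, the map
$\act=\Phi\circ\iota_*$ is injective with image $\Phi(\ker D)$. By \eqref{eq:formulas},
this image consists of the $R$-linear maps that commute with $[\cL_\lambda]$. So it
contains all bimodule maps, and these include all $K_0^T(X)$-linear maps. On the other
hand, each $\act(\beta)$ is $K_0^T(X)$-linear by \eqref{eq:formulas}, because
$\iota^*D_\xi=0$ for all $\xi$.
\end{proof}

The argument yields a little more. A \emph{subexpression} of $\bx$ is a choice of a
subset of its $n$ positions.
\begin{corollary}\label{cor:basis}
An $R$-linear map $K_0^T(Y)\to K_0^T(Z)$ which commutes with the single class
$[\cL_\lambda]$ is a bimodule map. The bimodule maps form a free $R$-module with basis
$\act([\cO_{\overline{C}}])$, where $C$ runs over the cells in $F$. These cells
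correspond to the pairs of subexpressions of $\bx$ and $\by$ with equal product.
\end{corollary}
\begin{proof}
Only the last claim remains to be shown. The fixed $k$-points of $Y\times Z$ are the
$2^{n+m}$ pairs of subexpressions, and such a point lies in $F$ if and only if the two
products agree. Each of the $2^{n+m}$ cells contains a fixed $k$-point, hence exactly
one.
\end{proof}
This is the index set of Libedinsky's double leaves \cite{Lib}; see \cite{LMM} for
light leaves in a multiplicative setting. We do not compare the bases.

\section{$K$-motives on flag varieties via $K$-theory Soergel bimodules}
\label{sec:motives}
We deduce the second theorem from Propositions \ref{prop:paving} and
\ref{prop:kernel}. From now on $\Lambda=\Q$, and $k$ is $\F_q$ or $\overline{\F}_q$.

\subsection{Six functors}
For a $T$-variety $V$, let $\DK^T(V)$ be the presentable stable $\infty$-category of
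modules over the $K$-theory spectrum in Hoyois' equivariant motivic homotopy category,
with rational coefficients. We denote its unit by $\Q$ and its groups of morphisms by
$\Hom_V$. We use the following foundational results, see \cite[Theorem 1.1]{Hoy17},
\cite[Theorems 1.3 and 1.7]{Hoy20} and, for the passage to modules,
\cite[Section 7.2]{CD}.
\begin{enumerate}
\item[(M1)] There are adjoint pairs $(h^*,h_*)$ and $(h_!,h^!)$, with $h_!\simeq h_*$
for proper $h$. They satisfy base change. A closed immersion $i$ with open complement
$j$ gives cofiber sequences $j_!j^*\to\id\to i_*i^*$ and $i_*i^!\to\id\to j_*j^*$.
\item[(M2)] If $h$ is smooth, then $h^!\simeq h^*$. If $h$ is an affine bundle, this
functor is fully faithful.
\item[(M3)] If $V$ is smooth, then $\Hom_V(\Q[i],\Q)$ is the rational equivariant
$K$-group $K_i^T(V)$. This is compatible with pullback and, for $i=0$, with products.
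\end{enumerate}
Representations of $T$ split into weight spaces, so $K_i^T(\pt)=R\otimes_\Z K_i(k)$.
For $i>0$ the group $K_i(k)$ is torsion by \cite{Qui}. Hence
\begin{equation}\label{eq:point}
\End_\pt(\Q)=R\quad\text{and}\quad\Hom_\pt(\Q[i],\Q)=0\text{ for }i\neq0.
\end{equation}

Put $\omega_V=\pi_V^!\Q$ and $H_i(V)=\Hom_V(\Q[i],\omega_V)$. The ring $\End_V(\Q)$ acts
on $H_0(V)$ by precomposition. For a proper map $h$, the counit $h_*h^!\to\id$ defines a
pushforward $h_*$ on $H_0$. It satisfies the projection formula, since precomposition
commutes with postcomposition.

\begin{lemma}\label{lem:paved}
If $V$ has a paving with $N$ cells, then
$\pi_{V,!}\Q\cong\Q^{\oplus N}\cong\pi_{V,*}\omega_V$. In particular, $H_i(V)=0$ for
$i\neq0$.
\end{lemma}
\begin{proof}
For a single cell this follows from (M2). In general, both objects are iterated
extensions of $N$ copies of $\Q$ by (M1), and the extensions split by
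\eqref{eq:point}.
\end{proof}

For $M\in\DK^T(S)$, let $\K(M)=\Hom_S(\Q,M)$. This is a module over $\End_S(\Q)$.
\begin{lemma}\label{lem:corr}
Let $p:Y\to S$ and $q:Z\to S$ be proper maps of $T$-varieties, and let $f,g$ be the
projections of $F=Y\times_SZ$. There are isomorphisms
$$H_i(F)\iso\Hom_S(p_*\Q[i],q_*\omega_Z),\quad\beta\mapsto\phi_\beta.$$
For $i=0$, the map $\K(\phi_\beta):\End_Y(\Q)\to H_0(Z)$ sends $\alpha$ to
$g_*(f^*\alpha\cdot\beta)$.
\end{lemma}
\begin{proof}
View $\beta$ as a map $\Q[i]\to f_*\omega_F=f_*g^!\omega_Z$ on $Y$. The base change
isomorphism $f_*g^!\to p^!q_*$ is adjoint to the map $p_*f_*g^!=q_*g_*g^!\to q_*$ given
by the counit. So we obtain an isomorphism by sending $\beta$ to the composite
$$\phi_\beta:p_*\Q[i]\xrightarrow{p_*\beta}p_*f_*\omega_F=q_*g_*\omega_F
\to q_*\omega_Z.$$
Under $\K$, the first arrow becomes $\alpha\mapsto f^*\alpha\cdot\beta$ and the second
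becomes $g_*$.
\end{proof}

\subsection{Bott--Samelson motives}
Let $E_\bx=p_{\bx,*}\Q\in\DK^T(X)$. By (M3), the functor $\K$ on $\DK^T(X)$ takes values
in $K_0^T(X)$-modules, hence in $R$-bimodules, and $\K(E_\bx)=K_0^T(\BS(\bx))$.

\begin{proposition}\label{prop:ff}
We have $\Hom_X(E_\bx[i],E_\by)=0$ for $i\neq0$, and
$$\K:\Hom_X(E_\bx,E_\by)\iso\Hom_{R\otimes R}(\K(E_\bx),\K(E_\by)).$$
\end{proposition}
\begin{proof}
We use the notation of Section \ref{sec:erweiterungssatz}. As $Z$ is smooth, we may
replace $E_\by$ by $q_*\omega_Z$. By Lemma \ref{lem:corr}, the groups of morphisms are
then the $H_i(F)$. Both $F$ and $U=(Y\times Z)\setminus F$ are paved by
Proposition \ref{prop:paving}. So Lemma \ref{lem:paved} gives the vanishing, and together
with (M1) it gives an exact sequence
$$0=H_1(U)\to H_0(F)\xrightarrow{\iota_*}H_0(Y\times Z)\to H_0(U).$$
An isomorphism $\omega_{Y\times Z}\simeq\Q$ identifies the last arrow with the
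restriction $K_0^T(Y\times Z)\to K_0^T(U)$, linearly over $K_0^T(Y\times Z)$. The kernel
of this restriction is $\ker D$, by (K1) and Proposition \ref{prop:kernel}. Hence
$\iota_*$ identifies $H_0(F)$ with the annihilator of $D$ in $H_0(Y\times Z)$.

Next, apply Lemma \ref{lem:corr} with $S=\pt$. By Lemma \ref{lem:paved}, the object
$\pi_{Y,*}\Q$ is a finite sum of copies of $\Q$. So $\K$ identifies morphisms out of it
with $R$-linear maps, and we get a bijection
$$\Psi:H_0(Y\times Z)\iso\Hom_R(K_0^T(Y),H_0(Z)),\quad
\Psi(\gamma)(\alpha)=\pr_{Z,*}(\pr_Y^*\alpha\cdot\gamma).$$
As in \eqref{eq:formulas}, the projection formula shows that
$\K(\phi_\beta)=\Psi(\iota_*\beta)$ for $\beta\in H_0(F)$, and that $\Psi(D\gamma)$ is the
commutator of $\Psi(\gamma)$ with $[\cL_\lambda]$. Thus $\K$ is injective on
$\Hom_X(E_\bx,E_\by)$, and its image consists of all $R$-linear maps that commute with
$[\cL_\lambda]$. In particular, the image contains every bimodule map.
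\end{proof}

We write $\langle-\rangle$ for the thick subcategory generated by a collection of
objects, and $i_w:X_w\to X$ for the inclusion. The category $\DK^T_{(B)}(X)$ of
\emph{Bruhat-stratified $K$-motives} consists of the $M\in\DK^T(X)$ such that $i_w^*M$
and $i_w^!M$ lie in $\langle\Q\rangle\subset\DK^T(X_w)$ for all $w$. It is a thick
subcategory. Choose a reduced expression $\underline{w}$ for each $w\in W$ and put
$E=\bigoplus_wE_{\underline{w}}$.

\begin{lemma}\label{lem:generate}
All $E_\bx$ lie in $\DK^T_{(B)}(X)$, and $\DK^T_{(B)}(X)=\langle E\rangle$.
\end{lemma}
\begin{proof}
Let $V=p_\bx^{-1}(wB)$, which is paved by Proposition \ref{prop:paving}(1). There is a
$T$-stable unipotent subgroup of $B$ acting simply transitively on $X_w$. Its action
gives a $T$-equivariant isomorphism $p_\bx^{-1}(X_w)\cong X_w\times V$ over $X_w$. Base
change and $\Q\simeq\omega_{\BS(\bx)}$ yield
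$$i_w^*E_\bx\cong\pi_{X_w}^*\pi_{V,!}\Q\quad\text{and}\quad
i_w^!E_\bx\cong\pi_{X_w}^!\pi_{V,*}\omega_V.$$
By Lemma \ref{lem:paved} and (M2), both are finite sums of copies of $\Q$.

By localisation, any $M\in\DK^T_{(B)}(X)$ is an iterated extension of the objects
$i_{w,!}i_w^*M\in\langle i_{w,!}\Q\rangle$. So it remains to show that
$i_{w,!}\Q\in\langle E\rangle$. The map $p_{\underline{w}}$ has image $\overline{X}_w$ and
is an isomorphism over $X_w$. Hence the cofiber of $i_{w,!}\Q\to E_{\underline{w}}$ is an
iterated extension of the objects $i_{v,!}i_v^*E_{\underline{w}}$ with $v<w$. We conclude
by induction on the Bruhat order.
\end{proof}

\subsection{A description via bimodules}
We use Morita theory in the following form, see \cite{SS} and
\cite[Theorem 7.1.2.1]{Lur}. Let $E$ be an object of an idempotent complete stable
$\infty$-category with $\Hom(E[i],E)=0$ for $i\neq0$, and let $A=\End(E)$. Then the
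mapping spectrum out of $E$ is an equivalence from $\langle E\rangle$ to the category of
perfect complexes $\Chb(\proj A)$. Here $\proj A$ denotes the finitely generated
projective right $A$-modules. They correspond to the summands of finite sums of copies
of $E$.

\begin{theorem}\label{thm:motives}
There is an equivalence of stable $\infty$-categories
$$\DK^T_{(B)}(X)\iso\Chb(\SBim_R)$$
which sends $E_\bx$ to $K_0^T(\BS(\bx))$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:generate} and Proposition \ref{prop:ff}, Morita theory applies to $E$
and gives $\DK^T_{(B)}(X)\simeq\Chb(\proj A)$. Let $Q$ be the perfect complex
corresponding to some $E_\bx$. By the vanishing in Proposition \ref{prop:ff}, the
cohomology of $Q$ is concentrated in degree zero and $\Ext_A^i(Q,A)=0$ for $i>0$. A
perfect module of projective dimension $d>0$ has $\Ext^d_A(-,A)\neq0$, so $Q$ is
projective. Thus $\proj A$ is the category of summands of finite sums of the $E_\bx$. By
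Proposition \ref{prop:ff}, the functor $\K$ identifies this category with $\SBim_R$.
\end{proof}

\end{document}
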